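\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thm}{Theorem}

\title{Sharp and time-uniform modulation approximation\\
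for the stochastic Swift-Hohenberg equation on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Swift-Hohenberg equation on the real line, at distance $\eps^2$ from
its first instability and driven by space-time white noise of strength $\eps^{3/2}$.
Its approximation by the stochastic Ginzburg-Landau equation was known in weighted
$L^2$-spaces, for the cubic nonlinearity and for times of order $\eps^{-2}$.

We show that the error is of order $\eps^{3/2}$ pointwise and of order
$\eps^{3/2}|\log\eps|^{1/2}$ in weighted supremum norms, and that no coupling of the
noises does better. A quadratic nonlinearity is allowed in the whole supercritical range.

With a suitable coupling the same bounds hold in the mean at all times for the cubic
equation, and up to any time $\eps^{-N}$ when the quadratic term is present. For the
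cubic equation this gives the exact rate of convergence of the invariant measures.
\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic Swift-Hohenberg equation
\begin{equation}\label{e:intro}
\partial_tu=-(1+\partial_x^2)^2u+\nu\eps^2u+\gamma u^2-u^3+\eps^{3/2}\xi,\qquad x\in\R,
\end{equation}
where $\xi$ is space-time white noise, $\nu,\gamma\in\R$ are fixed and $0<\eps\ll1$.
A constant factor in front of the noise can be absorbed in $\eps$ and $\nu$.
Small solutions are expected to be close to
\[
u_A(t,x)=\eps A(\eps^2t,\eps x)e^{ix}+c.c.,
\]
with an amplitude governed by the stochastic Ginzburg-Landau equation
\[
\partial_TA=4\partial_X^2A+\nu A-\beta|A|^2A+\partial_T\cW,\qquad
\beta=3-\tfrac{38}{9}\gamma^2 .
\]
We assume throughout that the bifurcation is supercritical. This means $\beta>0$,
or equivalently $\gamma^2<27/38$.

Bianchi, Bl\"omker and Schneider \cite{BBS} justified this picture for $\gamma=0$,
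for $t\le T_0\eps^{-2}$ and for initial amplitudes in weighted $W^{1,p}$-spaces.
They obtained a relative error $\eps^{1/2-\delta}$ in a weighted $L^2$-norm, and they
named quadratic nonlinearities as an open problem. We replace their norm by a weighted
supremum norm, determine the exact size of the error, include the quadratic term, and
remove the restriction to the natural time scale.

\subsection{Modulation equations for deterministic PDEs}

Error estimates without noise go back to Collet and Eckmann \cite{CE} and to Kirrmann,
Schneider and Mielke \cite{KSM}. Schneider \cite{Sch} handled quadratic terms by means
of mode filters, which we also use. Most proofs insert $u_A$ into the original equation.
We go the other way and read an amplitude off the true solution, in the spirit of the
attractivity theory of Eckhaus \cite{Eck}. The errors are then propagated by the
Ginzburg-Landau equation, which has a maximum principle.

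\subsection{SPDEs in weighted spaces on unbounded domains}

Translation invariant noise makes solutions unbounded in space. The usual remedy is to
use weights and to approximate by large tori, see \cite{MW,BBS}. Ergodicity on the line
for dissipative drifts is studied by Shang, Zhai and Zhang \cite{SZZ}, but our drift is
not dissipative when $\nu>0$. We therefore combine a logarithmic Sobolev inequality in
finite volume with finite speed of propagation. This strategy is due to Holley and
Stroock \cite{HS}. It was used for unbounded spins on a lattice by Zegarlinski \cite{Ze}
and for the $\varphi^4_2$ dynamics by Bauerschmidt, Dagallier and Weber \cite{BDW}.

\subsection{Modulation equations for SPDEs}

For $\gamma=0$ and periodic domains of length $\mathcal O(1/\eps)$, Bl\"omker, Hairer and
Pavliotis \cite{BHP} proved a supremum bound $\eps^{3/2-\delta}$ on the natural time
scale, and the same bound for invariant measures. Logioti and Schneider \cite{LS} treat
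the cubic equation on such domains in any dimension, for noise with summable Fourier
coefficients. On the line, spatially constant noise was considered in \cite{MBK}, and the
linear equation with white noise in \cite{BB}. Quadratic terms with finitely many critical
modes or with spatially constant noise appear in \cite{BHP2,KBM}. As far as we know,
\cite{BBS} is the strongest earlier result for \eqref{e:intro} on the line.

\subsection{Outline of the paper and main results}

Section \ref{s:set} fixes the notation and treats the linear equations.
Section \ref{s:ex} gives well-posedness and rough bounds for \eqref{e:intro}.
In Section \ref{s:gl} we show that a small adapted forcing of the Ginzburg-Landau
equation can be compensated, at all times, by a change of the noise.
Section \ref{s:res} extracts from $u$ an amplitude which solves that equation with a
forcing of size $\eps^{1-\delta}$. This gain over $\eps^{1/2}$ is what absorbs all small
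losses in $\eps$.

The main results are Theorems \ref{t:path}, \ref{t:unif} and \ref{t:low} in
Section \ref{s:app}. We state them informally here, with
$|||v|||_\kappa=\sup_x(1+\eps^2x^2)^{-\kappa/2}|v(x)|$.
The initial condition is any continuous function of size $\mathcal O(\eps)$, possibly
random and slowly growing, and $A(0)$ is obtained from it by demodulation.

\begin{thm}[Approximation]
With the usual coupling of the noises, for all $T_0,\kappa>0$ and $p\ge1$,
\[
\Big(\E\sup_{\eps^{-1}\le t\le T_0\eps^{-2}}|||u-u_A|||_\kappa^p\Big)^{1/p}
\le C\eps^{3/2}|\log\eps|^{1/2}.
\]
At a single point the logarithm is absent. For initial data of modulated form the
estimate holds from $t=0$ on.
\end{thm}

\begin{thm}[All times]
Let $t_*=\infty$ if $\gamma=0$, and let $t_*=\eps^{-N}$ with arbitrary $N$ otherwise.
There is a coupling of the noises such that
\[
\sup_{\eps^{-1}\le t<t_*}\E\,|||u(t)-u_A(t)|||_1\le C\eps^{3/2}|\log\eps|^{1/2}.
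\]
\end{thm}

\begin{thm}[Optimality]
For every coupling, every $\kappa>0$ and $\eps^{-2}\le t<t_*$,
\[
\E\,|||u(t)-u_A(t)|||_\kappa\ge c\,\eps^{3/2}|\log\eps|^{1/2}.
\]
\end{thm}

\subsection{Outlook}

Two questions are left open. For $\gamma\neq0$ we do not reach $t_*=\infty$. The only
missing ingredient is the a priori bound of Proposition \ref{p:apriori} for all times,
which is a matter of recovery from rare large fluctuations.
Also, the coupling in the second theorem is not the usual one. For $\nu>0$ we do not know
whether the usual coupling works at all times. This is related to synchronization by
noise for the Ginzburg-Landau equation on the line.

\section{Setting}\label{s:set}

We work with $U(T,X)=\eps^{-1}u(\eps^{-2}T,\eps^{-1}X)$. Put $D=-i\partial_X$,
$\mu(k)=(1-k^2)^2$ and $L=-\eps^{-2}\mu(\eps D)$. The two equations become
\begin{align}
dU&=\big((L-1)U+f(U)\big)dT+dW, & f(U)&=(\nu+1)U+\gamma\eps^{-1}U^2-U^3,\label{e:SH}\\
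dA&=\big((4\partial_X^2-1)A+g(A)+r\big)dT+d\cW, & g(A)&=(\nu+1)A-\beta|A|^2A.\label{e:GL}
\end{align}
The amplitude equation is \eqref{e:GL} with $r=0$, but we also need adapted forcings $r$.
Here $W$ is a real cylindrical Wiener process on $L^2(\R)$, and
$\cW=(\cW_1+i\cW_2)/\sqrt2$ with two independent real ones. The filtration is $(\cF_T)$.
The parameter $\eps$ is always sufficiently small, and constants do not depend on it.

\subsection{Spaces}

Let $\br X=(1+X^2)^{1/2}$ and $\|v\|_\kappa=\sup_X\br X^{-\kappa}|v(X)|$. Let
$\mathcal X$ be the space of continuous functions with $\|v\|_\kappa<\infty$ for every
$\kappa>0$. A solution is a continuous mild solution for which all these norms are locally
bounded in time. An $\cF_0$-measurable initial condition $v$ is \emph{tempered} if
$\sup_\eps\E\|v\|_\kappa^p<\infty$ for all $\kappa>0$ and $p\ge1$.

With Littlewood-Paley blocks $\Delta_j$ we set
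$\|v\|_{\alpha,\kappa}=\sup_{j\ge-1}2^{\alpha j}\|\Delta_jv\|_\kappa$. For $0<\alpha<1$ this
is a weighted H\"older norm. For $0<\alpha<\alpha'<1$ and $T>0$ one has the standard bounds
(see \cite{GH})
\begin{equation}\label{e:besov}
\begin{gathered}
\|vw\|_{-\alpha,\kappa+\kappa'}\le C\|v\|_{\alpha',\kappa}\|w\|_{-\alpha,\kappa'},\\
\|e^{T(4\partial_X^2-1)}v\|_\kappa\le Ce^{-T/2}T^{-\alpha/2}\|v\|_{-\alpha,\kappa}.
\end{gathered}
\end{equation}
The next notation is a variant of stochastic domination from random matrix theory.

\begin{definition}
A random field $v$ satisfies $v\prec\eps^a$ on a possibly random time interval $\mathsf T$
if for all $\delta>0$ and $p\ge1$
\[
\sup_{n\ge0}\Big\|\sup_{T\in[n,n+1]\cap\mathsf T}\|v(T)\|_\delta\Big\|_{L^p(\Omega)}
\le C_{p,\delta}\,\eps^{a-\delta}.
\]
We also write $v=O_\prec(\eps^a)$. With $\omega(T)=1+T^{-1/2}$, the relation
$v\prec\omega\eps^a$ means $v/\omega\prec\eps^a$.
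\end{definition}

Such bounds multiply, by H\"older's inequality. For large $p$ we have
$\sum_j\br j^{-\delta p}<\infty$, so it suffices to check them on unit squares, where a
factor $\br X^\delta$ is harmless. Likewise they control the unweighted supremum over any
box whose sides are powers of $1/\eps$.

\subsection{Mode filters and semigroups}

Fix an even $\theta\in C_c^\infty(-\frac1{10},\frac1{10})$ with $0\le\theta\le1$ and
$\theta=1$ near $0$. With $\e(X)=e^{iX/\eps}$ define
\[
\cM A=A\e+\bar A\bar\e,\qquad \Pi v=\theta(\eps D)(\bar\e v),\qquad
Q=1-\theta(\eps D-1)-\theta(\eps D+1).
\]
Then $v=\cM\Pi v+Qv$ for real $v$, and $u_A$ corresponds to $\cM A$. The operator
$\Lambda=\bar\e L\e$ has symbol $-K^2(2+\eps K)^2$. We write
\[
S(T)=e^{T(L-1)},\qquad S_1(T)=e^{T(\Lambda-1)}=\bar\e S(T)\e,\qquad
\cS(T)=e^{T(4\partial_X^2-1)},
\]
and identify Fourier multipliers with their kernels.

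\begin{lemma}[Exchange Lemma]\label{l:ker}
Let $\rho=\max(T^{1/2},\eps^{1/2}T^{1/4})$, $\bar\rho=\max(T^{1/2},\eps)$ and
$\tilde\theta\in C_c^\infty(-\frac15,\frac15)$. For every $m\ge1$,
\begin{align}
|S(T)(X)|&\le C_me^{-T}\rho^{-1}e^{-m|X|/\rho},\label{e:K1}\\
\int\br{X/\eps}^m\,|(S(T)Q)(X)|\,dX&\le C_me^{-cT/\eps^2},\label{e:K2}\\
\int\br{X/\bar\rho}^m\,\big|\big(\tilde\theta(\eps D)(S_1(T)-\cS(T))\big)(X)\big|\,dX
&\le C_me^{-T}\eps/\bar\rho .\label{e:K3}
\end{align}
\end{lemma}

\begin{proof}
Use the fast variables $t=T/\eps^2$ and $k=\eps K$. We have
$\Re\mu(k+ia)\ge\frac12\mu(k)-C(a^2+a^4)$ and
$\int e^{-t\mu/2}dk\le C/\max(t^{1/2},t^{1/4})$. Shifting the contour of the Fourier
integral by $a=\pm m/\max(t^{1/2},t^{1/4})$ gives \eqref{e:K1}.

For $t\le1$, \eqref{e:K2} follows from \eqref{e:K1}, and the symbol in \eqref{e:K3} stays
in a bounded subset of $C_c^\infty$. Let $t\ge1$. On the support of $Q$ we have
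$\mu\ge c(1+k^4)$, so all Schwartz seminorms of $Qe^{-t\mu}$ are $\mathcal O(e^{-ct})$.
After the substitution $k=s/\sqrt t$, the symbol in \eqref{e:K3} is $e^{-T}$ times
$\tilde\theta(s/\sqrt t)\big(e^{-s^2(2+s/\sqrt t)^2}-e^{-4s^2}\big)$. The Schwartz
seminorms of this function of $s$ are $\mathcal O(t^{-1/2})$.
\end{proof}

In particular the three semigroups have norm at most $Ce^{-T/2}$ for $\|\cdot\|_\kappa$.
The linear error caused by an initial condition $U_0$ is
\[
I(T):=S(T)U_0-\cM\cS(T)\Pi U_0=S(T)QU_0+\cM(S_1(T)-\cS(T))\Pi U_0 ,
\]
and the lemma gives
\begin{equation}\label{e:I}
\|I(T)\|_\kappa\le C\min(1,\eps T^{-1/2})\|U_0\|_\kappa .
\end{equation}

\subsection{Stochastic convolutions}

We call $\cW$ \emph{matched} to $W$ if both are $(\cF_T)$-Wiener processes and
$\theta(\eps D)\cW=\Pi W$. This is the usual coupling, cf.\ \cite{BHP,BB}. It is obtained
by copying the Fourier modes of $\bar\e W$ with $|\eps K|\le\frac1{10}$ and choosing the
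others independently. Let $Z=\int_0^TS(T-s)dW$ and $\cZ=\int_0^T\cS(T-s)d\cW$.
For $y\in\R$ put
\[
G_y(T,X)=Z(T,X-\eps y)-2\Re\big(\cZ(T,X)\e(X)e^{-iy}\big),\qquad G=G_0=Z-\cM\cZ .
\]

\begin{lemma}\label{l:G}
Let the noises be matched, either on $\R$ or both periodic with a period
$\ell\in2\pi\eps\mathbb N$, $\ell\ge1$. Let $0<\alpha<\frac12$, $\kappa>0$, $p\ge1$ and
$|m|\le3$, and let $\sup$ refer to any time interval of length one. Then
$\sup\|\cZ\|_{\alpha,\kappa}$ and $\sup\|Z\|_\kappa$ are bounded in $L^p$, and
\begin{gather}
\|G_y(T,X)\|_{L^p}\le C\br y\eps^{1/2},\qquad
\big\|\sup\|G_y\|_\kappa\big\|_{L^p}\le C\br y(\eps|\log\eps|)^{1/2},\label{e:G1}\\
\big\|\sup\|\e^mG_y\|_{-\alpha,\kappa}\big\|_{L^p}\le C\br y\,\eps^{1/2+\alpha}|\log\eps|^{2}.
\label{e:G2}
\end{gather}
\end{lemma}

\begin{proof}
The field $\cZ$ has bounded variance, and its increments have variance at most
$C(|X-X'|+|T-T'|^{1/2})$. So Kolmogorov's test applies to it. The claim for $Z=G+\cM\cZ$
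will follow from \eqref{e:G1}.

By matching, $\Pi Z=\int S_1(T-s)\theta(\eps D)d\cW$. We write $Z=QZ+\cM\Pi Z$. Then $G_y$
is a sum of five Gaussian fields. Up to conjugation and a factor $(\e e^{-iy})^{\pm1}$,
each is a stochastic convolution with one of the multipliers
\begin{align*}
m_1&=Q\,e^{-T(1+\eps^{-2}\mu(\eps K))}e^{-i\eps Ky},\qquad\qquad
m_3=-(1-\theta(\eps K))e^{-T(1+4K^2)},\\
m_2&=\theta(\eps K)e^{-T}\big(e^{-TK^2(2+\eps K)^2-i\eps Ky}-e^{-4TK^2}\big).
\end{align*}
We have $|m_2|\le C\theta(\eps K)\,\eps(|Ky|+T|K|^3)e^{-3TK^2}$. Hence in all three cases
\[
\int_0^\infty|m_i|^2dT\le C\br y^2\frac{\eps^2}{1+\eps^2K^2}.
\]
Now integrate in $K$, or take the Riemann sum in the periodic case. Each of the five fields
$\Gamma$ has variance at most $C\br y^2\eps$, and $\Delta_j(\e^m\Gamma)$ has variance at
most $C\br y^2\eps^22^j$.

The same Fourier integrals show that the increments of all these fields have variance at
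most $\br y^2\eps^{-C}(|X-X'|+|T-T'|)^{1/2}$ on unit squares. By Dudley's bound and Gaussian
concentration, the supremum over a unit square therefore costs a factor
$C_p|\log\eps|^{1/2}$. This proves \eqref{e:G1}. For \eqref{e:G2} we add up the bounds for
the blocks with $2^j\le1/\eps$, and we use
$\|\Delta_j(\e^mG_y)\|_\kappa\le C\|G_y\|_\kappa$ for the others.
\end{proof}

\section{Existence, uniqueness and rough bounds}\label{s:ex}

Let $U^\ell$ be the $\ell$-periodic solution of \eqref{e:SH} whose noise agrees with $W$
on $[-\ell/2,\ell/2)$ and whose initial condition there is $\chi(X/\ell)U_0$. Here $\chi$
is a cutoff supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac13,\frac13]$.
Put $\lambda=1+\gamma^2\eps^{-2}$.

\begin{lemma}\label{l:SH}
For $U_0\in\mathcal X$, equation \eqref{e:SH} has a unique global solution.

(a) There is an absolute constant $N_0$ such that for $0<\delta\le1$ and $n\in\mathbb N_0$
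\[
\sup_{[n,n+1]}\|U\|_{N_0\delta}\le C\,\Xi^{N_0},\qquad
\Xi=\lambda+\mathbf 1_{n=0}\|U_0\|_\delta+\sup_{[(n-1)_+,n+1]}\|Z\|_\delta .
\]

(b) If $U_0$ is tempered, $N\ge0$, $\ell\in2\pi\eps\mathbb N$ and $\ell\ge\eps^{-N-3}$, then
\[
\E\sup\{|U-U^\ell|(T,X):T\le\eps^{-N},\ |X|\le\ell/4\}\le Ce^{-c\ell}.
\]
\end{lemma}

\begin{proof}
Let $w=e^{-\br{X-X_0}}$. We start from an estimate known from \cite{MS,BBS}:
\begin{equation}\label{e:coer}
\int wvLv\le C\int wv^2 .
\end{equation}
Indeed, with $R=\eps^{-1}+\eps\partial_X^2$ the left side equals
$-\int w(Rv)^2-\eps\int(2w'v'+w''v)Rv$, and an integration by parts gives
$\eps^2\int w(v')^2\le C\int wv^2+\eps^2\int w(Rv)^2$.

(a) The function $V=U-Z$ solves $\partial_TV=(L-1)V+f(V+Z)$. Put $y=\int wV^2$ and
$\Xi_0=\Xi\br{X_0}^\delta$. By \eqref{e:coer} and Young's inequality,
\[
y'+\int wV^4\le C\Xi_0^4,\qquad y^2\le C\int wV^4 .
\]
Let $T_1=(n-\frac12)_+$. Then $y(T_1)\le C\Xi_0^2$, and for $n\ge1$ this holds whatever
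$U_0$ is. Consequently $\int_{T_1}^{n+1}\!\int wV^4\le C\Xi_0^4$.

We use Duhamel's formula from time $T_1$ twice. By \eqref{e:K1}, the kernel
$e^{3|X|}S(T)(X)$ is bounded in $L^q([0,2]\times\R)$ for every $q<3$, uniformly in $\eps$.
All norms below are space-time norms, and ``bounded'' means bounded by a fixed power of
$C\Xi_0$.

First, $wf(U)$ is bounded in $L^{4/3}$. So is $wS(T-T_1)V(T_1)$ in $L^5$, because its
spatial $L^5$-norm is at most $C(T-T_1)^{-3/20}y(T_1)^{1/2}$. Young's inequality with
$q=20/9$ now bounds $wV$ in $L^5$. Hence $w^3f(U)$ is bounded in $L^{5/3}$, and $q=5/2$
bounds the Duhamel integral at $X_0$. The linear term at $X_0$ is at most $Cy(T_1)^{1/2}$
if $T\ge n\ge1$, and at most $C\Xi_0$ if $n=0$. This proves (a). It holds equally for
$U^\ell$, with its own initial condition and stochastic convolution $Z^\ell$.

(b) Let $V^\ell=U^\ell-Z^\ell$, $d=V-V^\ell$ and $|X_0|\le\ell/4$. Since $f'\le C\lambda$,
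\begin{equation}\label{e:diff}
\frac{d}{dT}\int wd^2\le C\lambda\int wd^2+\int w\,|f(V^\ell+Z)-f(V^\ell+Z^\ell)|^2 .
\end{equation}
On $|X|\le\ell/3$ we have $d(0)=0$. There the supremum of $|Z-Z^\ell|$ over a unit square
is $\mathcal O(e^{-c\ell})$ in every $L^p$, by the exponential tails in \eqref{e:K1}.
Outside this interval $w\le e^{-\ell/12}$. All other factors are bounded by powers of
$\ell$, due to (a). As $\lambda\eps^{-N}=o(\ell)$, Gronwall's lemma shows that
$\sup_{T\le\eps^{-N}}\int wd^2$ is $\mathcal O(e^{-c\ell})$ in every $L^p$.

To get a pointwise bound, apply Duhamel's formula on $[(T-1)_+,T]$ with $q=2$, and use
$|f(U)-f(U^\ell)|\le C\lambda(1+U^2+(U^\ell)^2)|U-U^\ell|$. Summing over the unit intervals
in $[-\ell/4,\ell/4]$ gives (b).

Periodic solutions exist by classical theory. For fixed $\eps$ and $U_0$, the proof of (b)
shows that they form a Cauchy sequence, locally uniformly, as $\ell\to\infty$. By (a) the
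limit is a solution. Uniqueness follows from \eqref{e:diff} without its last term.
\end{proof}

\section{Long-time stability of the Ginzburg-Landau equation}\label{s:gl}

We consider \eqref{e:GL} on $\R$, and also on $[-\ell,\ell]$ with Dirichlet boundary
conditions, $\ell\ge2$. The Dirichlet heat kernel is dominated by the free one. The
Dirichlet stochastic convolution has bounded moments on unit squares, uniformly in $\ell$.

\begin{lemma}\label{l:GL}
(a) In both settings, with the corresponding $\cZ$,
\[
|A-\cZ|(T)\le\cS(T)|A(0)|+C\int_0^T\cS(T-s)\big(1+|\cZ|^3+|r|\big)ds .
\]
In particular, $A(0)\prec1$ and $r\prec1$ imply $A\prec1$.

(b) If $A,A'$ have the same noise and forcings $r,r'$, then
\[
|A-A'|(T)\le e^{T(4\partial_X^2+\nu)}|A-A'|(0)+\int_0^Te^{(T-s)(4\partial_X^2+\nu)}|r-r'|\,ds .
\]

(c) Let $A,A'$ solve \eqref{e:GL} in $[0,T]\times(-\ell,\ell)$ with the same noise and
forcing. If they agree initially on $[-\ell+1,\ell-1]$, then
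\[
|A-A'|(T,X)\le Ce^{(4+|\nu|)T+|X|-\ell}\sup_{[0,T]\times[-\ell,\ell]}|A-A'| .
\]
\end{lemma}

\begin{proof}
We have $\Re(\bar Bg(B+\cZ))\le C|B|(1+|\cZ|^3)$. Also $A\mapsto|A|^2A$ is monotone, being
the gradient of a convex function. Kato's inequality therefore gives
\begin{align*}
(\partial_T-4\partial_X^2+1)|A-\cZ|&\le C(1+|\cZ|^3)+|r|,\\
(\partial_T-4\partial_X^2-\nu)|A-A'|&\le|r-r'|.
\end{align*}
The maximum principle yields (a) and (b). For (c), compare with a multiple of
$e^{(4+|\nu|)T-\ell}\cosh X$.
\end{proof}

By (a) and (c), the Dirichlet solutions converge as $\ell\to\infty$. So \eqref{e:GL} has
a solution on $\R$ for every initial condition in $\mathcal X$, and it is unique by (b).

\subsection{Mixing in finite volume}

Let $P_T^\ell$ be the transition kernel of the Dirichlet problem with $r=0$.

\begin{theorem}[Mixing]\label{t:mix}
There are $c,C>0$, depending only on $\nu$ and $\beta$, such that for all $\ell\ge2$,
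$T\ge1$ and continuous $a,a'$ vanishing at $\pm\ell$,
\[
\|P^\ell_T(a,\cdot)-P^\ell_T(a',\cdot)\|_{TV}
\le Ce^{-cT}\big(\sqrt\ell+\|a\|_{L^2}+\|a'\|_{L^2}\big).
\]
\end{theorem}

The proof combines known techniques. Step 1 uses reflection coupling as in Eberle
\cite{Eb}, and is close to the propagation of weak convexity in Conforti \cite{Co}. Step 2
is the stochastic localization argument of Chen and Eldan \cite{ChE}, see also \cite{BBD}.
Step 3 uses the coupling of Arnaudon, Thalmaier and Wang \cite{ATW}.

We write $\Ent$ for relative entropy, and use the following consequence of Girsanov's
theorem \cite{Le}. If $B$ is a standard, possibly cylindrical, Wiener process and $v$ is
adapted, then
\begin{equation}\label{e:gir}
\Ent\Big(\mathrm{Law}\big(B+\textstyle\int v\big)\,\Big|\,\mathrm{Law}(B)\Big)
\le\frac12\E\int\|v\|^2 .
\end{equation}

\begin{proof}
Identify $\mathbb C$ with $\R^2$. Let $h=2\ell/(n+1)\le1$, and equip $(\R^2)^n$ with the
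norm $|\phi|_h^2=h\sum|\phi_j|^2$. With $\phi_0=\phi_{n+1}=0$ and
$\Phi(z)=\beta|z|^4-2\nu|z|^2$, put
\[
\mathcal E(\phi)=\frac8h\sum_{j=0}^n|\phi_{j+1}-\phi_j|^2+h\sum_{j=1}^n\Phi(\phi_j).
\]
The finite difference scheme for the Dirichlet problem is
$d\phi=-\frac14\nabla\mathcal E\,dT+2^{-1/2}dB$, where $\nabla$ and $B$ refer to
$|\cdot|_h$. It is reversible for $\pi\propto e^{-\mathcal E}$. No constant below depends
on $n$ or $\ell$.

\emph{Step 1: covariances.} For $t\ge0$ and $y\in(\R^2)^n$ let
$\pi_{t,y}\propto\exp(-\frac t2|\phi|_h^2+\br{y,\phi}_h)\,\pi$. We claim that, uniformly in
$t$ and $y$,
\begin{equation}\label{e:cov}
\operatorname{Var}_{\pi_{t,y}}\br{v,\phi}_h\le C_0|v|_h^2,\qquad
\operatorname{Var}_{\pi_{t,y}}\phi_j\le C_0 .
\end{equation}
Split $\Phi=\Phi^0+\Phi^1$ with $\nabla^2\Phi^0\ge1$ and $\Phi^1\in C_c^\infty$. For
$\Phi^1$ one can take a large multiple of $-|z|^2$, cut off on a still larger scale.

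Let $s_j=jh$, and let $\psi$ be a planar Brownian motion of variance $1/16$ started at $0$.
For $s<s_n$ define $\varphi_s$ by
\[
e^{-\varphi_s(z)}=\E\Big[\exp\Big(-h\!\!\sum_{s<s_j\le s_n}\!\!
\big(\Phi(\psi_{s_j})+\tfrac t2|\psi_{s_j}|^2-y_j\cdot\psi_{s_j}\big)
-\tfrac8h|\psi_{s_n}|^2\Big)\,\Big|\,\psi_s=z\Big].
\]
By Doob's transform, $\pi_{t,y}$ is the law of $(\zeta_{s_j})_{1\le j\le n}$, where
\[
d\zeta=-\tfrac1{16}\nabla\varphi_s(\zeta)\,ds+\tfrac14dB,\qquad\zeta_0=0 .
\]
Define $\varphi^0$ and $\zeta^0$ in the same way with $\Phi^0$ in place of $\Phi$.

Suppose that minus the logarithm of a function has Hessian at least $m$. After convolution
with a Gaussian of variance $\sigma^2$, the Hessian is at least $m/(1+m\sigma^2)$
\cite{BL}. So one lattice step turns the lower bound $1$ into $1/(1+h/16)$, and the next
potential adds $h$. Backward induction gives $\nabla^2\varphi^0_s\ge\frac12$. Two copies of
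$\zeta^0$ with the same noise therefore contract at rate $1/32$. Since
\[
e^{-(\varphi_s-\varphi_s^0)(z)}
=\E\Big[\exp\Big(-h\sum_{s_j>s}\Phi^1(\zeta^0_{s_j})\Big)\,\Big|\,\zeta_s^0=z\Big],
\]
the function $\varphi_s-\varphi_s^0$ has Lipschitz constant at most
$\operatorname{Lip}(\Phi^1)\,h\sum_{s_j>s}e^{-(s_j-s)/32}\le C$.

Couple two copies of $\zeta$ by reflection. Until they meet, their distance $R$ satisfies
$dR\le(C_1-R/32)ds+\frac12dB'$. Let $F(R)=\alpha R+1-e^{-mR}$. Choose first $m$ so large
that $m^2/8-C_1m\ge1$, and then $\alpha>0$ small. Then
\[
\tfrac18F''+(C_1-R/32)F'\le-e^{-mR}+\alpha(C_1-R/32)\le-cF ,
\]
and $F(R)$ is comparable to $R$. Hence $z\mapsto\E[\zeta_{s_j}|\zeta_s=z]$ has Lipschitz
constant at most $Ce^{-c(s_j-s)}$. The It\^o isometry for the martingale
$\E[h\sum v_j\cdot\zeta_{s_j}\,|\,\zeta_{[0,s]}]$ gives
\[
\operatorname{Var}_{\pi_{t,y}}\br{v,\phi}_h
\le C\int_0^\infty\Big(h\sum_{s_j>s}|v_j|e^{-c(s_j-s)}\Big)^2ds .
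\]
Both parts of \eqref{e:cov} follow, the first by the Cauchy-Schwarz inequality.

\emph{Step 2: logarithmic Sobolev inequality.} Write $\mathsf m$ for the mean of a measure.
Since \eqref{e:cov} holds for all $y$, the centred log-Laplace transform of $\pi_{t,y}$ is
at most $C_0|v|_h^2/2$. By the entropy inequality, every probability measure $\eta$ obeys
\begin{equation}\label{e:stab}
|\mathsf m(\eta)-\mathsf m(\pi_{t,y})|_h^2\le2C_0\Ent(\eta|\pi_{t,y}).
\end{equation}
Let $d\eta/d\pi$ be smooth and bounded above and below. Draw $\phi$ from $\eta$ or from
$\pi$, and observe $Y_t=t\phi+B_t$. The posterior laws are $\eta_t$ and
$\pi_t=\pi_{t,Y_t}$, and $d\eta_t/d\pi_t$ is proportional to $d\eta/d\pi$. In its own
filtration $Y$ has drift $\mathsf m(\eta_t)$ or $\mathsf m(\pi_t)$, respectively. The chain
rule for entropy and Girsanov's theorem give
\[
H(t):=\E_\eta\Ent(\eta_t|\pi_t)
=\Ent(\eta|\pi)-\frac12\int_0^t\E_\eta|\mathsf m(\eta_s)-\mathsf m(\pi_s)|_h^2\,ds .
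\]
By \eqref{e:stab} we have $H'\ge-C_0H$. At time $t_0=4|\nu|+1$ the measure $\pi_{t_0}$ is
$1$-strongly log-concave. The Bakry-\'Emery criterion and $\E_\eta\eta_{t_0}=\eta$ yield
\[
\Ent(\eta|\pi)\le e^{C_0t_0}H(t_0)
\le\frac12e^{C_0t_0}\int\Big|\nabla\log\frac{d\eta}{d\pi}\Big|_h^2d\eta .
\]
So the entropy relative to $\pi$ decays along the scheme at a rate $c>0$.

\emph{Step 3: conclusion.} Let $P_T$ be the transition kernel of the scheme. Run two copies
from $a$ and $a'$ with the same noise. Until they meet, add to one of them a drift of norm
$e^{|\nu|}|a-a'|_h$ pointing towards the other. Since $\nabla^2\mathcal E\ge-4|\nu|$, they
meet by time $1$. Thus \eqref{e:gir} gives $\Ent(P_1(a,\cdot)|P_1(a',\cdot))\le C|a-a'|_h^2$.

By symmetry $\mathsf m(\pi)=0$, so \eqref{e:cov} gives $\int|a'|_h^2\,\pi(da')\le C\ell$.
Convexity of the entropy now implies $\Ent(P_1(a,\cdot)|\pi)\le C(|a|_h^2+\ell)$. Step 2
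and Pinsker's inequality prove the theorem for the scheme.

It remains to let $h\to0$. For the linear equation the two real components decouple. By
\cite{Gy}, the interpolated scheme then converges in probability, uniformly on
$[0,T]\times[-\ell,\ell]$, and the discrete Green's functions converge in space-time $L^2$,
uniformly in the base point. Gronwall's lemma, applied until the error first exceeds $1$,
extends the convergence to our locally Lipschitz drift. Finally, total variation distance
is lower semicontinuous under weak convergence.
\end{proof}

\subsection{Removing a small forcing}

\begin{proposition}\label{p:coup}
Let $T_*\le\infty$. Let $\tilde A$ solve \eqref{e:GL} on $[0,T_*)$ with an adapted forcing
$r\prec\eps$, and let $\tilde A(0)$ and $A_0$ be tempered. On an extension of the
probability space there is a complex cylindrical Wiener process $\cW^*$, independent of
$\cF_0$, with the following property. The solution $A$ with noise $\cW^*$, no forcing and
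$A(0)=A_0$ satisfies, for every $\delta>0$,
\[
\E\|A(T)-\tilde A(T)\|_1\le C_\delta\,\eps^{2/3-\delta}\qquad
\text{for }|\log\eps|^2\le T<T_* .
\]
If $A_0=\tilde A(0)$, this holds for all $T\in[0,T_*)$.
\end{proposition}

\begin{proof}
Extend $r$ by zero, and put $\widetilde\cW=\cW+\int r\,dT$. Set
\[
\ell=\eps^{-2/3},\qquad\Theta=|\log\eps|^2,\qquad T_j=j\Theta,\qquad
n=\lfloor\ell/\Theta^2\rfloor .
\]
Let $j_0$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Call $T_j$ a
\emph{reset time} if $j=0$ or $j\equiv j_0$ modulo $n$.

We use two auxiliary Dirichlet solutions $A^\ell$ and $\tilde A^\ell$ on $[-\ell,\ell]$,
driven by $\cW^*$ and $\widetilde\cW$. At each reset time they are restarted from $\chi A$
and $\chi\tilde A$. Here $\chi$ is a cutoff which equals $1$ on $[-\ell+1,\ell-1]$ and
vanishes at $\pm\ell$.

We construct the increments of $\cW^*$ on $[T_j,T_{j+1}]$ by induction, using fresh
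independent randomness for each $j$. Let $\mathcal G_j$ be generated by $\cF_{T_j}$, by
$j_0$ and by the randomness used earlier. Condition on $\mathcal G_j$, and consider noise
increments on $[T_j,T_{j+1}]\times[-\ell,\ell]$.

First couple $\widetilde\cW$ maximally with a Wiener process $\cW'$. By \eqref{e:gir} and
the inequalities of Pinsker and Jensen, they differ with probability at most
\[
C\Big(\E\int_{T_j}^{T_{j+1}}\!\!\int_{-\ell}^\ell|r|^2\Big)^{1/2}\le C\eps^{2/3-\delta}.
\]
Next, if $A^\ell(T_j)=\tilde A^\ell(T_j)$, take $\cW^*=\cW'$. Otherwise choose a Wiener
process $\cW^*$ such that two Dirichlet solutions are maximally coupled at time $T_{j+1}$:
the one from $A^\ell(T_j)$ with noise $\cW^*$, and the one from $\tilde A^\ell(T_j)$ with
noise $\cW'$. Outside $[-\ell,\ell]$ complete $\cW^*$ by independent noise.

Given $\mathcal G_j$, the new piece of $\cW^*$ is a Wiener process, and it is
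$\mathcal G_{j+1}$-measurable. Hence $\cW^*$ is a Wiener process independent of $\cF_0$ and
$j_0$. By Lemma \ref{l:GL}(a), all four solutions are $O_\prec(1)$. By Theorem \ref{t:mix},
the second coupling fails with probability at most $Ce^{-c\Theta}\ell\le C\eps$.

Now let $T\in[T_j,T_{j+1})$ with $j\ge1$. We have $A^\ell(T)=\tilde A^\ell(T)$ unless $T_j$
is a reset time or a coupling fails in step $j-1$ or $j$. This exceptional event has
probability at most $1/n+C\eps^{2/3-\delta}\le C\eps^{2/3-\delta}$. If $A_0=\tilde A(0)$,
the same bound holds for $j=0$.

Reset times are at most $\ell/\Theta$ apart. By Lemma \ref{l:GL}(c), both $A-A^\ell$ and
$\tilde A-\tilde A^\ell$ are therefore $\mathcal O(e^{-\ell/4})$ in every $L^p$, uniformly
on $|X|\le\ell/2$. The region $|X|>\ell/2$ contributes at most $C\ell^{-1}\eps^{-\delta}$
to $\E\|A-\tilde A\|_1$. H\"older's inequality on the exceptional event completes the proof.
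\end{proof}

\section{Residual}\label{s:res}

The next theorem is applied twice. First we use it on a torus, with a stopping time, to
obtain an a priori bound. Then we use it on the line with $a=0$.

\begin{theorem}[Residual]\label{t:res}
There is an absolute constant $N_1$ with the following property. Let the noises be as in
Lemma \ref{l:G}, let $U_0\prec1$, and let $\tau\le\infty$ be a stopping time. Suppose that
$U\prec\eps^{-a}$ on $[0,\tau]$ for some $a\in[0,1]$. Then there is an adapted solution
$\tilde A$ of \eqref{e:GL} with $\tilde A(0)=\Pi U_0$ such that on $[0,\tau]$
\[
r\prec\eps^{1-N_1a},\qquad U-\cM\tilde A-G-I\prec\eps^{1-N_1a}.
\]
\end{theorem}

All estimates in its proof are on $[0,\tau]$. They involve $U$ polynomially and with
bounded degree. We therefore suppress the factors $\eps^{-N_1a}$ and write $U\prec1$.

\subsection{Normal form}

We remove the quadratic term from the equation for the critical modes. The transformation
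is of the type introduced by Shatah \cite{Sha}, and we combine it with It\^o's formula,
as was done for finitely many critical modes in \cite{BHP2}. Define
\[
b(k_1,k_2)=\frac{\theta(k_1+k_2-1)}{\mu(k_1)+\mu(k_2)-\mu(k_1+k_2)} .
\]
On the support of the numerator we have $\mu(k_1+k_2)<0.05$. There, at least one $k_i$ has
distance at least $\frac14$ from $\{\pm1\}$, and for it $\mu(k_i)>0.19$. So $b$ is smooth
and supported in a strip, and all its derivatives are $\mathcal O(\br{k_1}^{-4})$. Thus
\[
b(k_1,k_2)=\iint\check b(y_1,y_2)e^{-ik_1y_1-ik_2y_2}\,dy
\]
with a bounded, rapidly decaying kernel $\check b$. The symmetric bilinear operator
\[
\cB(v,w)(X)=\bar\e(X)\iint\check b(y_1,y_2)\,v(X-\eps y_1)\,w(X-\eps y_2)\,dy
\]
satisfies $\|\cB(v,w)\|_{2\delta}\le C\|v\|_\delta\|w\|_\delta$. Its values have spectrum in
$|\eps K|\le\frac1{10}$. Comparing symbols, we find for smooth $v$ that
\[
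2\cB(v,Lv)=\Lambda\cB(v,v)-\eps^{-2}\Pi(v^2).
\]

Let $Y=\Pi U+\gamma\eps\cB(U,U)$. We apply It\^o's formula to spatial mollifications of $U$.
By translation invariance, the It\^o correction is an integral (or sum) of $b(k,-k)$. It
vanishes because $\theta(-1)=0$. In the mild form we can remove the mollification, as $U$
is continuous. The terms $\pm\gamma\eps^{-1}\Pi(U^2)$ cancel, and we obtain
\begin{equation}\label{e:Y}
dY=\big((\Lambda-1)Y+F+\eps F_1\big)dT+\Pi\,dW+2\gamma\eps\,\cB(U,dW),
\end{equation}
where
\begin{align*}
F&=(\nu+1)\Pi U-\Pi(U^3)+2\gamma^2\cB(U,U^2),\\
F_1&=\gamma(2\nu+1)\cB(U,U)-2\gamma\cB(U,U^3).
\end{align*}
Clearly $F\prec1$ and $F_1\prec1$.

\begin{lemma}\label{l:M}
The field $M(T)=\int_0^TS_1(T-s)\cB(U\mathbf 1_{s\le\tau},dW)$ satisfies $M\prec1$.
\end{lemma}

\begin{proof}
We have $M(T,X)=\int_0^T\!\int k(s,X')\,W(ds,dX')$, where $k(s,X')$ equals
\[
\bar\e(X)\mathbf 1_{s\le\tau}\iint\check b(y)\,S(T-s)(X-X'-\eps y_2)\,
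U(s,X'+\eps y_2-\eps y_1)\,dy .
\]
By \eqref{e:K1} and Minkowski's inequality,
\[
\|k(s,\cdot)\|_{L^2}\le C(T-s)^{-1/4}e^{-(T-s)/2}\br X^\delta\|U(s)\|_\delta\mathbf 1_{s\le\tau}.
\]
The same bound holds for the sum of the $L^2$-norms over unit intervals. So it also holds
for the periodized kernel. The Burkholder-Davis-Gundy inequality gives
$\|M(T,X)\|_{L^p}\le C\eps^{-\delta}\br X^\delta$.

The spectrum of $M$ lies in $|\eps K|\le\frac1{10}$. Hence $\partial_XM$ and $\Lambda M$
obey this bound up to a power of $1/\eps$. Together with the equation
$dM=(\Lambda-1)M\,dT+\cB(U\mathbf 1_{T\le\tau},dW)$, this bounds the increments of $M$ on
a unit square by $C_p\eps^{-C}\br X^\delta(|T-T'|+|X-X'|)^{1/2}$ in $L^p$. Kolmogorov's
test now reduces the supremum over the square to a maximum over $\eps^{-C'}$ grid points.
This costs a factor $\eps^{-C'/p}$, and $p$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{t:res}}

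\emph{Step 1: structure of the solution.} Let $V=U-Z-S(T)U_0$. Since $f(U)\prec\eps^{-1}$,
the bound \eqref{e:K2} gives
\begin{equation}\label{e:Q}
QV=\int_0^TS(T-s)Qf(U)\,ds\prec\eps .
\end{equation}
By \eqref{e:Y} and Lemma \ref{l:M}, $\Pi V=\int_0^TS_1(T-s)F\,ds+O_\prec(\eps)$. The spectrum
of $F$ lies in $|\eps K|\le\frac1{10}$. So by \eqref{e:K3} we may replace $S_1$ by $\cS$ at
the cost of $O_\prec(\eps)$. Define
\[
B=\cS(T)\Pi U_0+\int_0^T\cS(T-s)F\,ds,\qquad A_1=\cZ+B .
\]
We have shown that
\begin{equation}\label{e:struct}
U=Z+\cM B+I+O_\prec(\eps)=\cM A_1+G+I+O_\prec(\eps).
\end{equation}
Moreover $B\prec1$ and $\partial_XB\prec\omega$. With Lemma \ref{l:G} it follows that
$A_1\prec1$. It also follows that $\|A_1\|_{\alpha',\delta}\prec\omega$ for all
$\alpha'<\frac12$ and $\delta>0$.

\emph{Step 2: the nonlinearity.} Write $U_y=U(T,X-\eps y)$ and
$P_y=2\Re(A_1(T,X)\e(X)e^{-iy})$. By \eqref{e:struct}, \eqref{e:I} and the bounds on $B$,
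\[
U_y=P_y+G_y+E_y,\qquad \br y^{-2}E_y\prec\omega\eps,\qquad\br y^{-2}E_y\prec1,
\]
uniformly in $y$. Let $\check\theta$ be the Schwartz function with
$\int\check\theta(y)e^{-iky}dy=\theta(k-1)$. Then
\[
F=\bar\e\int\check\theta(y)\big((\nu+1)U_y-U_y^3\big)dy
+2\gamma^2\bar\e\iint\check b(y_1,y_2)\,U_{y_1}U_{y_2}^2\,dy .
\]
We expand the products. Powers of $\br y$ are absorbed by the kernels, through Minkowski's
inequality. There are three kinds of terms.

In the terms which contain only $P$, the integrals evaluate the symbols at integers. Only
total frequency $1$ survives. Since $b(1,0)=1$ and $b(-1,2)=\frac19$, these terms add up to
\[
(\nu+1)A_1+\big(-3+2\gamma^2(2+\tfrac19)\big)|A_1|^2A_1=g(A_1).
\]

The terms with a factor $E$, or with at least two factors $G$, are $O_\prec(\omega\eps)$
by \eqref{e:G1}.

The remaining terms are integrals over $y$ of products $q\,\e^mG_y$. Here $|m|\le3$, and
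$q$ is a monomial of degree $0$ or $2$ in $A_1$ and $\bar A_1$. For
$\alpha<\alpha'<\frac12$ we have $\|q\|_{\alpha',\delta}\prec\omega$. By \eqref{e:besov} and
\eqref{e:G2}, these terms are $O_\prec(\omega\eps^{1/2+\alpha})$ in the norm
$\|\cdot\|_{-\alpha,2\delta}$.

The integral $\int_0^Te^{-(T-s)/2}(T-s)^{-\alpha/2}\omega(s)\,ds$ is bounded uniformly in
$T$. We apply the second bound in \eqref{e:besov}, and recall that $\alpha<\frac12$ is
arbitrary. This gives
\[
\int_0^T\cS(T-s)\big(F-g(A_1)\big)ds\prec\eps .
\]

\emph{Step 3: the amplitude.} Set
\[
\tilde A=\cZ+\cS(T)\Pi U_0+\int_0^T\cS(T-s)g(A_1)\,ds .
\]
Then $\tilde A-A_1\prec\eps$ by Step 2. The process $\tilde A$ solves \eqref{e:GL} with
$r=g(A_1)-g(\tilde A)\prec\eps$. The second claim follows from \eqref{e:struct}.\qed

\subsection{A priori bound}

From now on $T_*=\infty$ if $\gamma=0$. Otherwise $T_*=\eps^{-N}$, with $N\ge1$ fixed and
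arbitrary.

\begin{proposition}\label{p:apriori}
If $U_0$ is tempered, the solution on $\R$ satisfies $U\prec1$ on $[0,T_*)$.
\end{proposition}

\begin{proof}
For $\gamma=0$ this follows from Lemmas \ref{l:SH}(a) and \ref{l:G}. Let $\gamma\ne0$. Fix
$m>N+3$ and $0<a<1/N_1$, and choose $\ell\in2\pi\eps\mathbb N$ comparable to $\eps^{-m}$.
Then $U^\ell(0)\prec1$. Let
\[
\tau=T_*\wedge\inf\{T:\ \sup_X|U^\ell(T,X)|\ge\eps^{-a}\}.
\]
We apply Theorem \ref{t:res} to $U^\ell$, with a matched periodic noise. On $[0,\tau]$ it
gives $r\prec1$, and so $\tilde A\prec1$ by Lemma \ref{l:GL}(a). Together with \eqref{e:I}
and \eqref{e:G1}, the theorem then gives $U^\ell\prec1$ on $[0,\tau]$.

Both $\ell$ and $T_*$ are powers of $1/\eps$. Hence $\PP(\tau<T_*)\le C_p\eps^p$ for every
$p$. By Lemma \ref{l:SH}(b),
\[
\PP\big(|U|>2\eps^{-a}\text{ somewhere in }[0,T_*]\times[-\ell/4,\ell/4]\big)\le C_p\eps^p .
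\]
On this event, and for $|X|>\ell/4$, we use the bound $U\prec\eps^{-2N_0}$ from
Lemma \ref{l:SH}(a). Given $\delta>0$, the claim follows on choosing $a<\delta$ and
$m\delta/2>2N_0+1$.
\end{proof}

\section{Approximation}\label{s:app}

In this section $\gamma^2<27/38$, and $U$ solves \eqref{e:SH} with a tempered initial
condition $U_0$. The process $A$ solves \eqref{e:GL} with $r=0$. We choose a noise matched
to $W$. By Proposition \ref{p:apriori} and Theorem \ref{t:res}, there is a solution
$\tilde A$ of \eqref{e:GL} with this noise such that
\begin{equation}\label{e:main}
\tilde A(0)=\Pi U_0,\qquad r\prec\eps,\qquad U=\cM\tilde A+G+I+O_\prec(\eps)
\qquad\text{on }[0,T_*).
\end{equation}
To return to $u-u_A$, multiply the estimates below by $\eps$.

\begin{theorem}[Approximation]\label{t:path}
Let the noise of $A$ be matched to $W$, and let $T_0,\kappa>0$ and $p\ge1$.

(i) If $A(0)=\Pi U_0$, then $U-\cM A=G+I+O_\prec(\eps)$ on $[0,T_0]$. With
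$\mathsf T=[\eps,T_0]$,
\begin{equation}\label{e:rate}
\begin{gathered}
\Big\|\sup_{T\in\mathsf T}\|U(T)-\cM A(T)\|_\kappa\Big\|_{L^p}\le C(\eps|\log\eps|)^{1/2},\\
\sup_{T\in\mathsf T}\|(U-\cM A)(T,X)\|_{L^p}\le C\eps^{1/2}\br X^\kappa .
\end{gathered}
\end{equation}

(ii) Suppose instead that $U_0=\cM A(0)+\eps^{1/2}R_0$ with tempered $R_0$, and that
$\sup_\eps\E\|A(0)\|_{1/2,\delta}^q<\infty$ for all $\delta>0$ and $q\ge1$. Then
\eqref{e:rate} holds with $\mathsf T=[0,T_0]$.
\end{theorem}

\begin{proof}
(i) Lemma \ref{l:GL}(b) gives $A-\tilde A\prec\eps$ on $[0,T_0]$. The claims follow from
\eqref{e:main}, \eqref{e:G1} and \eqref{e:I}.

(ii) Write $A_0=A(0)$. By \eqref{e:I} and the boundedness of $\Pi$, the term
$\eps^{1/2}R_0$ contributes $\mathcal O(\eps^{1/2})$ to $I$ and to $\Pi U_0$. So we may
suppose that $R_0=0$.

The map $U_0\mapsto I(T)$ is a convolution with a kernel $J_T$ which annihilates $\e$ and
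$\bar\e$. By \eqref{e:K2} and \eqref{e:K3},
$\int|J_T(X')||X'|^{1/2}\br{X'}^\kappa dX'\le C\eps^{1/2}$. Subtracting $A_0(X)$ under the
integral, we obtain $\|I(T)\|_\kappa\le C\eps^{1/2}\|A_0\|_{1/2,\kappa}$.

Since $\theta(0)=1$ and $\theta(-2)=0$, the same argument gives
$\|\Pi U_0-A_0\|_\kappa\le C\eps^{1/2}\|A_0\|_{1/2,\kappa}$. By Lemma \ref{l:GL}(b), the
solutions starting from $A_0$ and from $\Pi U_0$ stay this close on $[0,T_0]$, up to a
constant. Now apply the expansion in (i).
\end{proof}

\begin{remark}
In \cite{BBS} the amplitude $A(0)$ belongs to weighted $W^{1,p}$-spaces for all $p$. By
Morrey's inequality it then satisfies the hypothesis in (ii). The norm used there has the
weight $\br{\eps x}^{-\varrho}$ with $\varrho>1$, and for $2\kappa<\varrho-1$ it obeys
$\|u-u_A\|_{L^2_{\varrho,\eps}}\le C\eps^{1/2}\|U-\cM A\|_\kappa$. In that norm (ii) gives
$\eps|\log\eps|^{1/2}$ in place of $\eps^{1-\delta}$.
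\end{remark}

\begin{theorem}[All times]\label{t:unif}
On an extension of the probability space there is a complex cylindrical Wiener process,
independent of $\cF_0$, such that the solution $A$ driven by it with $A(0)=\Pi U_0$
satisfies
\[
\E\|U(T)-\cM A(T)\|_1\le C(\eps|\log\eps|)^{1/2},\qquad
\E|U-\cM A|(T,X)\le C\eps^{1/2}\br X
\]
for all $T\in[\eps,T_*)$ and $X\in\R$. For any other tempered $A(0)$ the same is true for
$T\in[|\log\eps|^2,T_*)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{p:coup} to the process $\tilde A$ in \eqref{e:main}. This gives
$\E\|U-\cM A-G-I\|_1\le C\eps^{2/3-\delta}$ at the stated times. The bounds \eqref{e:G1}
and \eqref{e:I} are uniform in time, and $2/3>1/2$.
\end{proof}

\begin{theorem}[Optimality]\label{t:low}
Let $A(0)$ be tempered and $\kappa>0$. There is $c>0$ such that for all $T\in[1,T_*)$ and
every coupling of $U(T)$ and $A(T)$,
\[
\E\|U(T)-\cM A(T)\|_\kappa\ge c(\eps|\log\eps|)^{1/2},\qquad
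\sup_X\br X^{-\kappa}\E|U-\cM A|(T,X)\ge c\,\eps^{1/2}.
\]
\end{theorem}

\begin{proof}
Fix an even, real, nonzero $h\in C_c^\infty$ supported in $3\le|k|\le4$. Consider the
seminorms
\[
\Psi_0(v)=|h(\eps D)v(0)|,\qquad\Psi_1(v)=\sup_{0\le X\le1}|h(\eps D)v(X)| .
\]
The kernel of $h$ is a Schwartz function. So the left sides in the theorem dominate
$c\,|\E\Psi_i(\cM A)-\E\Psi_i(U)|$, for $i=1$ and $i=0$ respectively. These differences
depend only on the two marginal laws.

Let $T\ge1$. By \eqref{e:Q} and \eqref{e:K2} we have $h(\eps D)(U-Z)\prec\eps$. By
Lemma \ref{l:GL}(a) and Duhamel's formula, $\partial_X(A-\cZ)\prec1$. As $h(\pm1)=0$, this
implies $h(\eps D)\cM(A-\cZ)\prec\eps$. Up to an error $\eps^{1-\delta}$ we may therefore
replace $U$ by $Z$ and $A$ by $\cZ$.

The fields $h(\eps D)Z(T)$ and $h(\eps D)\cM\cZ(T)$ are centred, Gaussian and stationary.
With $k=\eps K$, their spectral densities are
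\[
\frac{\eps^2h(k)^2}{2\mu(k)}\qquad\text{and}\qquad
\frac{\eps^2h(k)^2}{8(k-1)^2}+\frac{\eps^2h(k)^2}{8(k+1)^2}
=\frac{1+k^2}2\cdot\frac{\eps^2h(k)^2}{2\mu(k)},
\]
up to factors $1+\mathcal O(\eps^2)$, uniformly in $T\ge1$. On the support of $h$ the ratio
exceeds $4$. So the second field has the law of twice the first plus an independent
centred field. Jensen's inequality gives
\[
\E\Psi_i(\cM\cZ)-\E\Psi_i(Z)\ge\E\Psi_i(Z).
\]

The first field has variance of order $\eps$, so $\E\Psi_0(Z)\ge c\,\eps^{1/2}$. Its
correlations are at most $\frac12$ at distances larger than $C\eps$. Sudakov's minoration,
applied to $c/\eps$ equally spaced points, gives
$\E\Psi_1(Z)\ge c(\eps|\log\eps|)^{1/2}$.
\end{proof}

Finally, let $\mathsf d$ be the Wasserstein-$1$ distance associated with $\|\cdot\|_1$.

\begin{corollary}[Invariant measures]
Let $\gamma=0$ and $\nu\in\R$. Let $\pi_\eps$ be any invariant law of \eqref{e:SH} on
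$\mathcal X$, and let $\pi$ be any invariant law of the amplitude equation on $\mathcal X$.
Then
\[
c(\eps|\log\eps|)^{1/2}\le\mathsf d(\pi_\eps,\pi\circ\cM^{-1})\le C(\eps|\log\eps|)^{1/2}.
\]
\end{corollary}

\begin{proof}
Lemma \ref{l:SH}(a) with $n=1$ shows that the laws $\pi_\eps$ are tempered. So is $\pi$, by
Lemma \ref{l:GL}(a) and Fatou's lemma as $T\to\infty$. Start $U$ and $A$ from these laws,
and apply Theorems \ref{t:unif} and \ref{t:low} at time $T=|\log\eps|^2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ATW} M.~Arnaudon, A.~Thalmaier, F.-Y.~Wang. Harnack inequality and heat kernel
estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130, 2006.
\bibitem{BBD} R.~Bauerschmidt, T.~Bodineau, B.~Dagallier. Stochastic dynamics and the
Polchinski equation: an introduction. \emph{Probab. Surv.} 21, 2024.
\bibitem{BDW} R.~Bauerschmidt, B.~Dagallier, H.~Weber. Holley--Stroock uniqueness method
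for the $\varphi^4_2$ dynamics. arXiv:2504.08606.
\bibitem{BB} L.~A.~Bianchi, D.~Bl\"omker. Modulation equation for SPDEs in unbounded domains
with space-time white noise -- linear theory. \emph{Stochastic Process. Appl.} 126, 2016.
\bibitem{BBS} L.~A.~Bianchi, D.~Bl\"omker, G.~Schneider. Modulation equation and SPDEs on
unbounded domains. \emph{Comm. Math. Phys.} 371, 2019. arXiv:1706.02558.
\bibitem{BHP} D.~Bl\"omker, M.~Hairer, G.~A.~Pavliotis. Modulation equations: stochastic
bifurcation in large domains. \emph{Comm. Math. Phys.} 258, 2005.
\bibitem{BHP2} D.~Bl\"omker, M.~Hairer, G.~A.~Pavliotis. Multiscale analysis for stochastic
partial differential equations with quadratic nonlinearities. \emph{Nonlinearity} 20, 2007.
\bibitem{BL} H.~J.~Brascamp, E.~H.~Lieb. On extensions of the Brunn-Minkowski and
Pr\'ekopa-Leindler theorems. \emph{J. Funct. Anal.} 22, 1976.
\bibitem{ChE} Y.~Chen, R.~Eldan. Localization schemes: a framework for proving mixing bounds
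for Markov chains. \emph{Proc. FOCS}, 2022.
\bibitem{CE} P.~Collet, J.-P.~Eckmann. The time dependent amplitude equation for the
Swift-Hohenberg problem. \emph{Comm. Math. Phys.} 132, 1990.
\bibitem{Co} G.~Conforti. Weak semiconvexity estimates for Schr\"odinger potentials and
logarithmic Sobolev inequality for Schr\"odinger bridges. \emph{Probab. Theory Related
Fields} 189, 2024.
\bibitem{Eb} A.~Eberle. Reflection couplings and contraction rates for diffusions.
\emph{Probab. Theory Related Fields} 166, 2016.
\bibitem{Eck} W.~Eckhaus. The Ginzburg-Landau manifold is an attractor.
\emph{J. Nonlinear Sci.} 3, 1993.
\bibitem{GH} M.~Gubinelli, M.~Hofmanov\'a. Global solutions to elliptic and parabolic
$\Phi^4$ models in Euclidean space. \emph{Comm. Math. Phys.} 368, 2019.
\bibitem{Gy} I.~Gy\"ongy. Lattice approximations for stochastic quasi-linear parabolic
partial differential equations driven by space-time white noise I.
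\emph{Potential Anal.} 9, 1998.
\bibitem{HS} R.~Holley, D.~Stroock. Uniform and $L^2$ convergence in one dimensional
stochastic Ising models. \emph{Comm. Math. Phys.} 123, 1989.
\bibitem{KSM} P.~Kirrmann, G.~Schneider, A.~Mielke. The validity of modulation equations for
extended systems with cubic nonlinearities. \emph{Proc. Roy. Soc. Edinburgh A} 122, 1992.
\bibitem{KBM} K.~Klepel, D.~Bl\"omker, W.~W.~Mohammed. Amplitude equation for the generalized
Swift-Hohenberg equation with noise. \emph{Z. Angew. Math. Phys.} 65, 2014.
\bibitem{Le} J.~Lehec. Representation formula for the entropy and functional inequalities.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49, 2013.
\bibitem{LS} A.~Logioti, G.~Schneider. Validity of the stochastic Ginzburg-Landau
approximation in higher space dimensions -- a Wiener algebra approach. arXiv:2601.18406.
\bibitem{MS} A.~Mielke, G.~Schneider. Attractors for modulation equations on unbounded
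domains -- existence and comparison. \emph{Nonlinearity} 8, 1995.
\bibitem{MBK} W.~W.~Mohammed, D.~Bl\"omker, K.~Klepel. Modulation equation for stochastic
Swift-Hohenberg equation. \emph{SIAM J. Math. Anal.} 45, 2013.
\bibitem{MW} J.-C.~Mourrat, H.~Weber. Global well-posedness of the dynamic $\Phi^4$ model in
the plane. \emph{Ann. Probab.} 45, 2017.
\bibitem{Sch} G.~Schneider. Error estimates for the Ginzburg-Landau approximation.
\emph{Z. Angew. Math. Phys.} 45, 1994.
\bibitem{SZZ} S.~Shang, J.~Zhai, T.~Zhang. Ergodicity of stochastic reaction-diffusion
equations on unbounded domains driven by space-time white noise. arXiv:2606.26619.
\bibitem{Sha} J.~Shatah. Normal forms and quadratic nonlinear Klein-Gordon equations.
\emph{Comm. Pure Appl. Math.} 38, 1985.
\bibitem{Ze} B.~Zegarlinski. The strong decay to equilibrium for the stochastic dynamics of
unbounded spin systems on a lattice. \emph{Comm. Math. Phys.} 175, 1996.
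\end{thebibliography}

\end{document}
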